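\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\a{{\alpha}}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The maximum symmetry of each bordered surface in the 3-dimensional Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang, Zhang and Zimmermann found the largest order of a finite symmetry group among all bordered surfaces in $\R^3$ of a given algebraic genus.

We determine this order for each bordered surface separately, orientable or not. In fact, for every finite subgroup of $O(3)$ of order greater than $4$, we list all topological types of invariant bordered surfaces. We also find the asymptotically sharp lower bound for the maximum order in terms of the topological genus.
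\end{abstract}

\section{Introduction}

How symmetric can a given surface be? Write $\Sigma_{g,b}$ and $\Sigma^-_{g,b}$ for the orientable and non-orientable compact connected surfaces of genus $g$ with $b$ boundary circles. Their {\it Euler genus} $\gamma$ is $2g$ and $g$ respectively. A surface with $b>0$ is {\it bordered}, and has {\it algebraic genus} $\a=\gamma+b-1$. Earlier work on the question falls into three groups.

(1) Abstract surfaces: (i) The largest orientation-preserving finite action on a closed orientable surface of genus $g>1$ has order at most $84(g-1)$ \cite{Hu} and at least $8(g+1)$ \cite{Ac,Mc}. (ii) A finite action on a bordered surface with $\a>1$ has order at most $12(\a-1)$ \cite{Ma}.

(2) Closed surfaces in space: (i) The periodic maps induced by isometries of $\R^3$ were classified in \cite{Ru,Co}, and those extending over $S^3$ in \cite{WW}. (ii) The genera that occur for a given group of isometries are studied in \cite{Tu,LT}. (iii) The maximum order for each genus was found in \cite{WWZZ1} for $S^3$, in the orientable category, and in \cite{WWZZ2} for $\R^3$.

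(3) Bordered surfaces in space: (i) Embeddings whose symmetries permute the boundary circles are studied in \cite{CC}. (ii) Wang, Wang, Zhang and Zimmermann \cite{WWZZ2} maximized the order over all surfaces in $\R^3$ of algebraic genus $\a$. With finitely many exceptions, the maximum is $4\a+4$ in $O(3)$ and $2\a+2$ in $SO(3)$. They also identified the extremal surfaces. (iii) They did the same for orientation-preserving actions on $S^3$ in \cite{WWZZ3}.

There are about $3\a/2$ bordered surfaces of algebraic genus $\a$. The closest earlier result, \cite[Theorem 1.8]{WWZZ2}, gives the maximum symmetry of one of them in $O(3)$, and of at most four in $SO(3)$. Here we treat all of them.

\begin{definition}
Let $G\subset O(3)$ be finite. A bordered surface $\Sigma$ is {\it $G$-realizable} if it has a smooth embedding in $\R^3$ with $G$-invariant image. For $\a>1$, let $E(\Sigma)$ be the largest order of such a $G$, and let $E^o(\Sigma)$ be the largest order with $G\subset SO(3)$.
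\end{definition}

\begin{theorem}\label{max}
Let $\Sigma$ be a bordered surface with $\a>1$. Then $E(\Sigma)$ is the maximum of $4$ and the orders of the groups for which $\Sigma$ is listed in Theorems \ref{ax1}--\ref{pol2}. The same holds for $E^o(\Sigma)$, using only $C_n,D_n,T,O,I$. In particular:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $\Sigma$ & $\Sigma_{g,1}$ & $\Sigma_{g,2}$ & $\Sigma^-_{g,1}$, $\Sigma^-_{g,2}$\\
\hline $E^o(\Sigma)$ & $4g+2$ & $4g+4$ & $\max(2g,4)$\\
\hline $E(\Sigma)$ & $4g+4$ & $4g+4$ & $\max(2g,4)$\\\hline
\end{tabular}
\end{center}
\end{theorem}

For closed surfaces in $\R^3$ the maximum order grows linearly with the genus \cite{WWZZ2}. A badly chosen number of boundary circles reduces this to a square root, and no further.

\begin{theorem}\label{asy}
As $g\to\infty$, with minima taken over $b\ge1$,
\begin{align*}
\min_b E^o(\Sigma_{g,b})&\sim2\sqrt{2g},& \min_b E(\Sigma_{g,b})&\sim4\sqrt{2g},\\
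\min_b E^o(\Sigma^-_{g,b})&\sim2\sqrt{g},& \min_b E(\Sigma^-_{g,b})&\sim
\begin{cases}4\sqrt g,& g\text{ even},\\ 2\sqrt g,& g\text{ odd}.\end{cases}
\end{align*}
\end{theorem}

To state the lists we use Schoenflies notation. Let $\tau$ be the rotation through $2\pi/n$ about the vertical axis, and $C_n=\langle\tau\rangle$. Adding a half-turn about a horizontal axis, the reflection in the horizontal plane, or a reflection in a vertical plane gives $D_n$, $C_{nh}$, $C_{nv}$, of order $2n$. The rotary reflection through $\pi/n$ generates $S_{2n}$, also of order $2n$. Adding a reflection in a vertical plane to $C_{nh}$ and $S_{2n}$ gives $D_{nh}$ and $D_{nd}$, of order $4n$. These are the {\it axial} groups. The {\it polyhedral} groups are the rotation groups $T,O,I$ of the regular polyhedra, of orders $12,24,60$, their full symmetry groups $T_d,O_h,I_h$, and $T_h=T\times\{\pm1\}$. Every finite subgroup of $O(3)$ of order greater than $4$ is conjugate to a group in one of the next four theorems.

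Parameters other than residues are non-negative integers, and we always require $b\ge1$. For a finite list $M$ of residues modulo $N$, with repetitions allowed, put
$$\|M\|=\sum_{\ell\in M}\gcd(\ell,N),\qquad \gamma_N(e,M)=2+N(e-2)+\sum_{\ell\in M}\bigl(N-\gcd(\ell,N)\bigr).$$
Let $s$ be the sum of the entries, and $d$ the greatest common divisor of $N$ and the entries. We consider three conditions on $(e,M)$.
\begin{itemize}
\item[(A)] $e$ is even, $s\equiv0\pmod N$, and $d=1$ if $e=0$.
\item[(B)] $e\ge1$, $d$ is even, $s\equiv2e\pmod{\gcd(4,N)}$, and $d=2$ if $e=1$.
\item[(C)] $e\ge1$ and $\gcd(2,N)\mid s$; if $e=1$ then $d=1$; if $e=2$ and $d$ is even then $s\equiv2\pmod{\gcd(4,N)}$.
\end{itemize}

\begin{theorem}\label{ax1}
Let $n\ge3$. For the groups below, the $G$-realizable surfaces are exactly those in the table, together with $\Sigma_{0,nu+1}$ for $C_{nh}$. The pair $(e,M)$ satisfies (A) or (B) for orientable surfaces, and (C) for non-orientable ones.
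\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline $G$ & $N$ & $M$ & entries of $J$ & $\gamma$ & $b$\\
\hline $C_n$, $D_n$ & $n$ & $L\sqcup J$ & $\pm1$ & $\gamma_N(e,M)$ & $\|L\|$\\
\hline $S_{2n}$ & $2n$ & $L\sqcup J$ & $\pm2$, and at most one $\pm1$ & $\gamma_N(e,M)$ & $\|L\|$\\
\hline $C_{nh}$ & $n$ & $L\sqcup J\sqcup R$ & $\pm1$ & $2\gamma_N(e,M)+2\|R\|-2$ & $2\|L\|+nu$\\\hline
\end{tabular}
\end{center}
For $C_{nh}$, the list $R$ is non-empty and has at most $u$ entries other than $0,\pm1$. For $D_n$ in case (A), let $k_\pm$ count the entries $\pm1$ of $J$. If $k_+$ and $k_-$ are both odd, then they must be equal, and the non-zero entries of $L$ must split into pairs $(\ell,-\ell)$.
\end{theorem}

\begin{theorem}\label{ax2}
For $C_{nv}$ ($n\ge3$) and $D_{nh},D_{nd}$ ($n\ge2$), the $G$-realizable surfaces are exactly those in the table, together with $\Sigma_{0,nu+1}$ for $D_{nh}$. In all rows
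$$\gamma=2nh+2(n-1)(v-1),\qquad t\le2v.$$
\begin{center}\small
\begin{tabular}{|c|c|l|l|}
\hline $G$ & $b$ & orientable & non-orientable\\
\hline $C_{nv}$ & $nu+t$ & $h+v\ge1$ & $h\ge1$ and $h+v\ge2$\\
\hline $D_{nh}$ & $nu+t$, $t$ even & $h+v\ge1$ & $h\ge2$ and $h+v\ge3$\\
\hline $D_{nd}$ & $2nu+t$ & $t$ even and $h+v$ odd, & $h\ge2$,\\
& & or $t\ge1$ and $h$ even, & or $h=1$ and $t\ge1$,\\
& & or $t\ge3$ & or $h=1$ and $v$ odd\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{pol1}
For $G=T,O,I$, define $A$ and $B$ as follows, where $u_m\le v_m$ and $A\ge0$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline $G$ & $A$ & $B$\\
\hline $T$ & $3v_2+4v_3-11$ & $12u+6u_2+4u_3$\\
\hline $O$ & $6v_2+8v_3+9v_4-23$ & $24u+12u_2+8u_3+6u_4$\\
\hline $I$ & $15v_2+20v_3+24v_5-59$ & $60u+30u_2+20u_3+12u_5$\\\hline
\end{tabular}
\end{center}
For $O$ require $A\ne1$ and $v_2+v_4\ge2$, and also $v_2+v_4\ge4$ if $v_3=0$. For $I$ require $A\ne1$, and also $u_5\ge1$ if $A=4$. The $G$-realizable surfaces are exactly the following.

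(1) $\Sigma_{A,B}$, where for $T$ we have $v_3\ge2$, and for $O$ we have $u_2\ge1$ if $v_2+v_4$ is odd.

(2) $\Sigma^-_{A+1,B/2}$, where $u_m\equiv v_m\pmod2$ for all $m$; for $T$, $v_3$ is even and $A\ne1$; for $O$, $v_4$ is even.

(3) For $O$ only, and independently of the conditions above, $\Sigma_{g,b}$ with
$$g=12h+3v_2+4v_3-11\ge0,\qquad b=12u+6v_2+4u_3.$$
Here $u_3\le v_3$, the sum $u_3+v_3$ is even and is not $2$, and if $v_3=0$ then $h\ge1$ and $h+v_2\ge2$.
\end{theorem}

\begin{theorem}\label{pol2}
(1) For $G=T_d,O_h,I_h$, let $(m_1,m_2,m_3)$ be $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ respectively, and let $N=|G|/2$. The $G$-realizable surfaces are exactly those with
$$\gamma=2+2N(h-1)+N\sum_{i=1}^3p_i\Bigl(1-\frac1{m_i}\Bigr),\qquad b=Nu+\sum_{i=1}^3\frac{Nq_i}{m_i},$$
where $q_i\le p_i$ and the $p_i$ have equal parity, subject to the following. If $\nu$ of the $p_i$ are non-zero, then $h+\nu\ge2$ in the orientable case, and $h\ge1$, $h+\nu\ge3$ in the non-orientable case.

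(2) Let $A=3v_2+8v_3-11$ and $B=12u+6u_2+8u_3$, with $u_m\le v_m$. The $T_h$-realizable surfaces are exactly the $\Sigma_{A,B}$ with $A\ge0$, $A\ne1,4$ and $(A,B)\ne(3,8),(9,8)$, and the $\Sigma^-_{2A+24,B}$ with $v_2+v_3\ge1$.
\end{theorem}

\begin{remark}\label{finite}
By \cite[Theorem 1.7(1)]{WWZZ2}, a $C_n$-realizable surface with $\a>1$ has $n\le\a+1$. The other parameters are bounded in terms of $\gamma$ and $b$. So each value of $E$ and $E^o$ is obtained from the lists by a finite arithmetic check. The groups of order at most $4$ do not affect these values, and we do not classify all of them.
\end{remark}

\begin{remark}
We follow \cite{WWZZ2} in working with quotient orbifolds and counting boundary circles by indices of subgroups. Describing actions by images of orbifold generators is standard, see \cite{BEGG}. What lets us go beyond the extremal surfaces is Lemma \ref{real}: once the singular part of a bordered surface has been placed, nothing obstructs an equivariant embedding of the rest.
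\end{remark}

Section \ref{S2} contains this lemma and the algebra we need. Sections \ref{S3} and \ref{S4} treat the axial and the polyhedral groups. Theorems \ref{max} and \ref{asy} are proved in Section \ref{S5}, and Section \ref{S6} works out the case of genus two.

\section{Preliminaries}\label{S2}

Let $G\subset O(3)$ be finite, and let $\Sigma\subset\R^3$ be an invariant bordered surface. A {\it mirror} is the plane of a reflection in $G$. We call $\Sigma$ {\it flat} if it lies in a mirror. The {\it order} of an axis is the order of the group of rotations in $G$ about it. A rotation is {\it standard} if its angle is $\pm2\pi/m$, where $m\ge2$ is the order of its axis.

\begin{lemma}\label{local}
(1) If $|G|>4$, flat surfaces occur only for $C_{nh}$ and $D_{nh}$, and they are $\Sigma_{0,nu+1}$ and $\Sigma_{0,nu+2}$.

(2) If $\Sigma$ is not flat, then $G$ acts faithfully on it, and it meets the mirrors orthogonally. An axis which has order at least $3$ or lies in a mirror meets $\Sigma$ orthogonally, at interior points. If $0\in\Sigma$, then $T_0\Sigma$ is an invariant plane which is not a mirror.
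\end{lemma}

\begin{proof}
(1) Only these groups have an invariant mirror. In it, $C_n$ preserves the outer boundary circle and at most one other, and permutes the rest freely. Round discs and annuli with symmetrically placed holes give all cases.

(2) An element fixing $p\in\Sigma$ preserves $T_p\Sigma$. If it acts trivially there, then it fixes $\Sigma$ pointwise, because it has finite order. It is then the identity, since $\Sigma$ is not flat. Now a plane invariant under a reflection is the mirror or is orthogonal to it, and a plane invariant under a rotation of order at least $3$ is orthogonal to the axis. An axis lying in one mirror lies in two. Finally, an element rotating $T_p\Sigma$ non-trivially cannot fix a boundary point $p$.
\end{proof}

Assume from now on that $\Sigma$ is not flat. Collapsing each boundary circle to a point gives a closed $G$-surface $\hat\Sigma$ of Euler genus $\gamma$. We call the $b$ new points {\it holes}, and use the same word for their images in quotients. An orbit of holes with stabilizer $H$ contributes $[G:H]$ to $b$.

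Let $W$ be the subgroup generated by the reflections in $G$. Let $C$ be a closed chamber of $W$ and $K$ its stabilizer, so that $G=W\rtimes K$. If $W=1$, then $C=\R^3$. The surface $Z=\Sigma\cap C\cong\Sigma/W$ is connected and meets every wall of $C$, since $\Sigma$ is connected. It is orientable if and only if $\Sigma$ is, because an orientation of $Z$ can be carried to $wZ$ with the sign $\det w$. Put $\hat Z=\hat\Sigma/W$. Its boundary is divided by corners into sides, each labelled by a wall.

Conversely, define a {\it model} to be a compact connected surface $\hat Z$ with a faithful $K$-action, a non-empty finite invariant set of holes, and an equivariant labelling of its sides which uses every wall. (If $W=1$, then $\hat Z$ is closed.) Delete small neighbourhoods of the holes to get $Z$, and put $P=Z\cap\partial\hat Z$. Gluing $|W|$ copies of $Z$ along $P$ gives a connected bordered $G$-surface $\Sigma$.

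\begin{lemma}\label{real}
The surface $\Sigma$ of a model embeds equivariantly in $\R^3$ if the following hold.
\begin{itemize}
\item[(i)] $P$ has a $K$-equivariant embedding in $\partial C$ respecting the labels.
\item[(ii)] No non-trivial element of $K$ fixes a circle of $Z$ pointwise.
\item[(iii)] With at most one exceptional point $o$, each non-trivial $K$-stabilizer of a point of $Z$ is generated by a standard rotation, of order $m$ say. Near the point it acts as a rotation through $\pm2\pi/m$, or, if $m=2$, possibly as a reflection. If $o$ is present, then $G$ fixes it and acts on $T_o\Sigma$ as on an invariant plane of $\R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S\subset Z$ consist of $P$ and the points with non-trivial stabilizer. We first embed a thin invariant neighbourhood $V$ of $S$ equivariantly in $C$. Make $P$ meet the edges of $C$ at right angles, and give it a collar orthogonal to the walls. For an isolated fixed point use a small flat disc orthogonal to the axis. For a fixed arc use a narrow flat strip along a segment of the axis. For $o$ and the arcs issuing from it use a piece of the invariant plane. Different orbits are kept apart by placing them at different distances from $0$.

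The surface $(Z\setminus S)/K$ is connected, and it has boundary because there is a hole. Hence $Z/K$ is obtained from $V/K$ by adding disjoint discs and then bands, with no $2$-handles. The lifts of these discs and bands are permuted freely by $K$.

The set $U$ of points of $C$ with trivial $G$-stabilizer is open and connected. Place the orbits of discs disjointly in $U$, and add the orbits of bands one at a time. At each stage the complement in $U$ of the part already embedded is connected, since a path can be pushed off that part across its free boundary. Choose one band of the orbit and join its two attaching intervals by an arc in this complement. By general position the arc is embedded and misses its translates. Thicken it to a narrow band, with a half twist if the attaching maps require one, and take the translates by $K$. This embeds $Z$ equivariantly in $C$. Reflecting in the walls embeds $\Sigma$.
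\end{proof}

\begin{lemma}\label{cyc}
Consider connected branched $\Z_N$-covers $F'\to F$, where $F$ is closed of Euler genus $e$, with monodromies $M$ at marked points and no other branching. Such a cover exists with $F$ orientable if and only if (A) holds; with $F$ non-orientable and $F'$ orientable if and only if (B) holds; and with $F'$ non-orientable if and only if (C) holds. The Euler genus of $F'$ is $\gamma_N(e,M)$, and a point of monodromy $\ell$ has $\gcd(\ell,N)$ preimages.
\end{lemma}

\begin{proof}
The orientable case is immediate from the presentation of the first homology of the punctured surface. The last sentence is the Riemann--Hurwitz formula. For non-orientable $F$, a connected cover is given by crosscap monodromies $x_1,\dots,x_e$ with
\begin{equation}\label{cross}
2(x_1+\dots+x_e)+s\equiv0\pmod N,\qquad \gcd(d,x_1,\dots,x_e)=1.
\end{equation}
It is orientable exactly when the orientation character factors through $\Z_N$, that is, when $d$ is even and all $x_i$ are odd.

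The congruence is solvable if and only if $\gcd(2,N)\mid s$. For even $N$, it is solvable with exactly $j$ of the $x_i$ odd if and only if $s\equiv2j\pmod{\gcd(4,N)}$. If $e=1$, then $d\mid 2x_1$, so $d\le2$, and $d=2$ forces $x_1$ to be odd. If $e\ge2$, we can ensure generation by taking $x_1=1$. For even $d$ the cover is then orientable when $j=e$ and non-orientable when $1\le j<e$, while $j=0$ is impossible. This gives (B) and (C).
\end{proof}

For $G\subset SO(3)$ we describe actions on $\hat\Sigma$ in two ways. A {\it tuple} is a list of non-trivial elements with product $1$. If it generates $G$, it defines an orientation-preserving action whose quotient is a sphere, with one cone point for each entry.

A {\it walk} is a cyclic sequence of involutions of $G$ in which each step $r\to r'$ is one of the following:
\begin{itemize}
\item a {\it corner} of order $m\ge2$, where $rr'$ has order $m$;
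\item a {\it cone} of order $m\ge2$, where $r'=x^{-1}rx$ for a chosen $x$ of order $m$;
\item a {\it crosscap}, where $r'=y^{-2}ry^2$ for a chosen $y$.
\end{itemize}
These are the relations of the fundamental group of a disc with reflecting boundary and the given corners, cone points and crosscaps. So if the elements $r,x,y$ generate $G$, they define an action on a closed connected surface with this quotient. If there are $h$ crosscaps, then
\begin{equation}\label{RH}
2-\gamma=|G|\Bigl(1-h-\sum_{\rm cones}\bigl(1-\tfrac1m\bigr)-\tfrac12\sum_{\rm corners}\bigl(1-\tfrac1m\bigr)\Bigr).
\end{equation}
The surface is orientable if and only if some character $G\to\{\pm1\}$ is $-1$ on all $r,y$ and $+1$ on all $x$.

A hole at a regular point, on a side, at a cone or at a corner of the quotient contributes $|G|$, $|G|/2$, $|G|/m$ or $|G|/2m$ to $b$. Lemma \ref{real} applies whenever all non-standard cones are holes, all corners other than $o$ are holes, and the boundary of the quotient, if non-empty, contains a hole.

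We identify $T$, $O$, $I$ with $\mathfrak A_4$, $\mathfrak S_4$, $SL_2(\F_4)$. All non-trivial elements are standard, except the double transpositions in $O$ and one class of elements of order $5$ in $I$. The non-trivial classes of $I$ have traces $0,1,\omega,\omega^2$ and orders $2,3,5,5$. We let $\omega$ be the trace of the standard class of order $5$.

\begin{lemma}\label{facts}
(1) In $O$, a $3$-cycle is a product of two odd elements of any prescribed orders in $\{2,4\}$. Within $T$, it is a product of two $3$-cycles, and also of a $3$-cycle and a double transposition.

(2) In $O$ there is a walk through transpositions with any number $w$ of corners of order $2$ and any $q\ge2$ further steps, each prescribed to be a corner of order $3$ or a standard cone of order $2$, $3$ or $4$. It can be chosen to pass through $(12)$ and $(13)$, and to generate $O$ unless $w=0$, $q=2$ and there is no cone of order $3$ or $4$.

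(3) Let $r,r'\in I$ be involutions with $\tr(rr')=c\ne0$. Every non-trivial class contains an element conjugating $r$ to $r'$. If $a,a'\in\F_4$, $a'\ne0$ and $(a,a')\ne(0,c)$, there is an involution $r''\ne r,r'$ with $\tr(rr'')=a$ and $\tr(r''r')=a'$.

(4) For each of the triples
$$(\omega,1,0),\quad(\omega,1,1),\quad(\omega,1,\omega),\quad(\omega,\omega,\omega),\quad(\omega,\omega^2,0),$$
$I$ has a generating walk of three corners whose products $rr'$ have these traces, and a generating tuple with these traces. No tuple has traces $(\omega,\omega,0)$.
\end{lemma}

\begin{proof}
(1) The products $(12)(13)$, $(12)(1234)$, $(1234)(1243)$, $(123)(123)$ and $(123)\cdot(12)(34)$ are $3$-cycles, and all $3$-cycles are conjugate in $O$.

(2) Start with $(12)\to(13)\to(12)$. A corner of order $3$ is conjugate to $(12)\to(13)$. It can be subdivided through $(14)$ into corners of orders $3,3$, or through $(34)$ into corners of orders $2,3$. It can be turned into a cone by means of $(23)$, $(234)$ or $(1342)$. Each of these operations, except the use of $(23)$, adds an element outside the maximal subgroup $\langle(12),(13)\rangle$.

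(3) The involutions are the transvections $r_p(z)=z+\det(z,p)p$, one for each non-zero $p\in\F_4^2$, and $\tr(r_pr_{p'})=\det(p,p')^2$. As $c\ne0$, the vectors of $r,r'$ form a basis. So the two trace conditions determine the vector of $r''$, and the hypotheses make it non-zero and different from those of $r,r'$. For the first claim take $r$ upper triangular. The conjugating elements form a coset of the upper unipotent subgroup. They have non-zero lower left entry, since $c\ne0$, so their traces take all four values.

(4) The walks exist by (3). A proper subgroup containing one of them would be dihedral of order $10$. The three products would then have order $5$, which leaves only $(\omega,\omega,\omega)$. But then they would lie in a set $\{x,x^{-1}\}$ with $x$ of order $5$, and could not have product $1$. So the walks generate $I$. The three products generate a subgroup of index at most $2$, hence $I$ itself. Finally, if $r$ is an upper triangular involution and $\tr(rx)=\tr x$, then $x$ is upper triangular, so its order is not $5$.
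\end{proof}

\section{Surfaces with axial symmetry in $\R^3$}\label{S3}

We begin with the models for $D_n$ and $D_{nd}$, and then prove Theorems \ref{ax1} and \ref{ax2}.

\begin{example}[$D_n$]\label{exD}
Take data as in Theorem \ref{ax1}. Let $\rho$ be a horizontal half-turn and $r_a=\rho\tau^a$. In case (B) the list $J$ is empty. In case (C) we may change all its entries to $+1$ without affecting (C), $\gamma$ or $b$. So $k_+$ and $k_-$ are both odd only in case (A).

(1) Suppose they are not both odd. Starting from $r_0$, make these steps.
\begin{itemize}
\item For each $\ell\in L$, a corner $r_a\to r_{a+\ell}$, which is a hole. For $\ell=0$, put a hole on a side instead.
\item For each pair of equal entries $\pm1$ of $J$, a cone $r_a\to r_{a\pm2}$ given by $\tau^{\pm1}$. For a leftover entry, a corner $r_a\to r_{a\pm1}$, which is the point $o$.
\item In case (A), $e/2$ crosscaps with $y=r_1$. In cases (B) and (C), cones $r_a\to r_{a+2x_i}$ given by $r_{a+x_i}$, for $x_1,\dots,x_e$ as in \eqref{cross}.
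\end{itemize}
The walk closes up and generates $D_n$, by (A) or by \eqref{cross}. In case (A) the character with kernel $C_n$ shows that the surface is orientable. In the other cases a suitable character exists exactly when $d$ is even and all $x_i$ are odd, as in Lemma \ref{cyc}.

(2) Suppose both are odd. Take the tuple made of $k_+$ copies of $\tau$, one hole $\tau^\ell$ for each pair $(\ell,-\ell)$ of non-zero entries of $L$, and $e+2$ horizontal half-turns, the last chosen to make the product $1$. Add a regular hole for each pair of zeros in $L$. If a zero is left over, make one of the half-turn cones a hole.

In both cases $\gamma=\gamma_n(e,M)$ and $b=\|L\|$, and Lemma \ref{real} applies.
\end{example}

For $D_{nd}$ the chamber $C$ is a wedge and $K=\langle\rho\rangle$, where the half-turn $\rho$ exchanges the two walls. Suppose that $\hat Z$ has Euler genus $e$, $c$ boundary circles and $2v$ corners, of which $t$ are holes. Each of these $t$ holes contributes $1$ to $b$. Every other $K$-orbit of holes contributes $2n$ or $4n$. With $h=e+c-1$ we get
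\begin{equation}\label{wedge}
\gamma=2nh+2(n-1)(v-1),\qquad b=2nu+t.
\end{equation}
An invariant boundary circle is either {\it rotated} or {\it reflected} by $\rho$. As $\rho$ exchanges the labels, a rotated circle has $2j$ corners with $j$ odd. A reflected circle has any positive even number of corners, and its two fixed points are corners.

\begin{example}[$D_{nd}$]\label{exd}
Let $h,v,t,u$ be as in Theorem \ref{ax2}. In the orientable case start with:
\begin{itemize}
\item for $t$ even and $h+v$ odd, a sphere with a half-turn, minus one invariant disc if $v$ is odd, or minus two exchanged discs if $v$ is even;
\item for $t\ge1$ and $h$ even, a disc with a reflection;
\item for $t\ge3$ and $h$ odd, an annulus with a reflection fixing two spanning arcs.
\end{itemize}
Place $2v$ corners on the boundary, and remove exchanged pairs of discs until $h$ has the required value. In the non-orientable case start with:
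\begin{itemize}
\item for $t\ge1$, a disc or a M\"obius band with an involution reflecting its boundary;
\item for $t=0$, a sphere or a projective plane with a half-turn, minus a disc about an isolated fixed point if $v$ is odd, or minus two exchanged discs if $v$ is even.
\end{itemize}
Place $2v$ corners, and add exchanged pairs of crosscaps until $e=h+1-c$. The conditions in the theorem give $e\ge1$, and the parity of $e$ decides the starting surface.

Make all fixed corners holes, except that one is the point $o$ when $t$ is odd. Add exchanged pairs of corners to reach $t$ holes, and put $u$ pairs of holes on sides. Only the projective plane has a fixed circle. There $t=0$, so $u\ge1$, and we replace one pair of holes on sides by a single hole on that circle.

Finally, $\partial C$ is a plane on which $\rho$ acts as $-1$, and the edge is a line through $0$. By zigzagging across this line we can draw exchanged pairs of components of $P$, an invariant arc through $0$, and an invariant circle meeting each half-line an odd number of times. Different orbits go in disjoint concentric regions. So Lemma \ref{real} applies.
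\end{example}

The case $h=u=0$, $v=2$, $t=1$ gives $\Sigma_{n-1,1}$ with the symmetry familiar from minimal surfaces of Chen--Gackstatter type.

\begin{proposition}\label{refl}
Theorem \ref{pol2}(1) holds. With $(m_1,m_2,m_3)=(2,2,n)$ it also describes the non-flat surfaces for $D_{nh}$.
\end{proposition}

\begin{proof}
Here $K=1$, the chamber has three walls, and $0\notin\Sigma$ by Lemma \ref{local}. Let $\hat Z$ have Euler genus $e$ and $c$ boundary circles, and put $h=e+c-1$. Let $p_i$ count its corners between the two walls meeting at the $i$-th edge, and let $q_i$ of these be holes. The formulas for $\gamma$ and $b$ follow by counting. Each boundary circle enters a wall as often as it leaves it, so the $p_i$ have equal parity. All three walls occur, so $c\ge3-\nu$. This gives the inequalities, since $e\ge1$ in the non-orientable case.

Conversely, $\partial C$ is a plane containing three rays. It contains a simple closed curve crossing the $i$-th ray exactly $p_i$ times. If the $p_i$ are odd, add zigzags to a circle about $0$. If they are even, add zigzags to the boundary of a thin neighbourhood of an arc crossing once each ray with $p_i>0$. Put $e=0$ or $1$ according to orientability, and add $h-e$ small circles inside walls so that every wall is met. A surface of Euler genus $e$ with this labelled boundary, with $q_i$ holes at the corners of type $i$ and $u$ holes on sides, satisfies Lemma \ref{real}.
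\end{proof}

\begin{proof}[Proof of Theorem \ref{ax1}]
(1) Let $G=C_n$ or $S_{2n}$, identified with $\Z_N$ by its given generator. The points of $\Sigma$ with non-trivial stabilizer are interior points on the vertical axis. Thus $\hat\Sigma\to\hat\Sigma/G$ is a branched cyclic cover. Let $L$ list the monodromies at the holes, and $J$ those at the axis points. By Lemma \ref{local} the entries of $J$ are as stated; for $S_{2n}$ an entry $\pm1$ comes from the origin. Lemma \ref{cyc} gives necessity, and together with Lemma \ref{real} it gives sufficiency.

(2) For $C_{nh}$, the chamber is a half-space and $K=C_n$. Cap the boundary circles of $\hat Z/K$, let $R$ list their monodromies, and apply Lemma \ref{cyc}. The surface $\hat\Sigma$ is the double of $\hat Z$, which gives $\gamma$. If $u$ holes lie on $\partial\hat Z/K$, then $b=2\|L\|+nu$. A boundary circle without holes is a simple closed curve in the punctured plane $(\partial C\setminus0)/K$, so its monodromy is $0$ or $\pm1$. Conversely, any collection of such circles and of arcs embeds in that punctured plane, and Lemma \ref{real} applies. The flat surfaces are given by Lemma \ref{local}. Among them $\Sigma_{0,nu+2}$ is already in the table, with $e=0$, $L=(1)$, $R=(-1)$.

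(3) For $D_n$, sufficiency is Example \ref{exD}. For necessity, apply (1) to the subgroup $C_n$. In case (A), $\rho$ induces an involution $\iota$ of the oriented surface $\hat\Sigma/C_n$. Recall that $\rho$ inverts $\tau$.

If $\iota$ reverses orientation, it preserves monodromies. The only axis point it can fix is the origin, so at most one of $k_\pm$ is odd. If $\iota$ preserves orientation, it negates monodromies, and all stabilizers in $\hat\Sigma$ are cyclic. A cyclic subgroup containing a horizontal half-turn meets $C_n$ trivially. So the fixed points of $\iota$ have monodromy $0$, and $\iota$ pairs the non-zero entries of $J$, and of $L$, with their negatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ax2}]
(1) For $C_{nv}$ we argue as in Proposition \ref{refl}, with two walls. Formula \eqref{wedge} holds with $b=nu+t$. Both walls can occur exactly when $v\ge1$ or $c\ge2$. A simple closed curve in $\partial C$ can cross the edge any even number of times, so all these cases are realized.

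(2) For $D_{nh}$, write $h_0$ for the parameter $h$ of Proposition \ref{refl}, and put
$$h=2h_0-1+(p_1+p_2)/2,\qquad v=p_3,\qquad t=2q_3.$$
This gives the stated forms of $\gamma$ and $b$. In the orientable case, $h_0+\nu\ge2$ implies $h\ge0$, and $h\ge1$ if $v=0$. Conversely, take $h_0=0$ and $p_1+p_2=2h+2$, with $p_1,p_2\equiv v\pmod2$, and with both positive if $v=0$. The non-orientable list is obtained by raising $h_0$ by $1$, that is, $h$ by $2$. Lemma \ref{local} adds $\Sigma_{0,nu+1}$.

(3) For $D_{nd}$, sufficiency is Example \ref{exd}. For necessity, use \eqref{wedge} and count the reflected circles. Each has two fixed corners, and a fixed corner is a hole unless it is the origin. If there are at least two reflected circles, then $t\ge3$. If there are none, then $t$ is even and $v\equiv c\pmod2$. If there is exactly one, then $t\ge1$. If moreover $\hat Z$ is orientable, then $\rho$ reverses its orientation, so no circle is rotated and $c$ is odd.

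In the orientable case $h\equiv c-1\pmod2$, which gives the three alternatives. In the non-orientable case $h\ge1$, and $h=1$ forces $c=1$, so that $t\ge1$ or $v$ is odd.
\end{proof}

\section{Surfaces with polyhedral symmetry in $\R^3$}\label{S4}

Again the constructions come first. Replacing an entry of a generating tuple by two factors gives another generating tuple. So, in looking for a tuple with prescribed classes, we may {\it merge} two classes into any class contained in their product.

\begin{example}[Family (1) of Theorem \ref{pol1}]\label{ex1}
It suffices to find a generating tuple with $v_m$ entries of order $m$, of which at most $u_m$ are non-standard. Since $A\ge0$, there are at least three entries.

For $T$, Lemma \ref{facts}(1) merges the orders down to $(2,3,3)$ or $(3,3,3)$. The first is the usual generating triple. The second comes from two non-commuting $3$-cycles that are conjugate in $T$.

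For $O$, let one entry of order $2$ be a double transposition if $v_2+v_4$ is odd, and let all others be transpositions. The number of odd entries is then even and at least $2$, and at least $4$ if $v_3=0$. Keep two odd entries, including a $4$-cycle if there is one. Merge the other odd entries in pairs into $3$-cycles. There is now at least one $3$-cycle.

If a $4$-cycle was kept, merge all the even entries into one $3$-cycle. The resulting triple exists by Lemma \ref{facts}(1), and elements of orders $3$ and $4$ generate $O$. Otherwise, $A\ge0$ and $A\ne1$ leave at least two even entries, and we merge until there are exactly two. If both are $3$-cycles, use $((12),(12),(234),(243))$. If not, take $(12),(13)$ and write the inverse of their product as a $3$-cycle times a double transposition.

For $I$ with $A=4$, the orders are $(5,5,2)$ and $u_5\ge1$, so the last tuple of Lemma \ref{facts}(4) will do. Otherwise we use only standard entries. Any two standard classes merge into the class of order $3$, and any two classes of order at most $3$ merge into the standard class of order $5$. This follows from Lemma \ref{facts}(4) and from the subgroups $\mathfrak A_4$, $D_3$, $D_5$. A list containing a $5$ therefore either is, or merges to, one of the first four triples of Lemma \ref{facts}(4). A list without a $5$ has length at least $4$ and is not $(2,2,2,2)$. Merge two of its entries into a $5$, keeping a $3$ if there is one, and we are in the previous case.
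\end{example}

\begin{example}[Family (2)]\label{ex2}
Unless stated otherwise, we use a walk with $u_m$ corners and $k_m=(v_m-u_m)/2$ standard cones of order $m$. The holes are the corners and $u$ points on sides. Then $\gamma=A+1$ by \eqref{RH}, and $b=B/2$. Exchanging $(u,u_2)$ with $(u+1,u_2-2)$ does not change $B$. The groups $T$ and $I$ have no subgroup of index $2$, so for them non-orientability is automatic.

(1) For $T$ we use $k=v_3/2$ cones of order $3$, of which $u_3/2$ are holes, and no corners of order $3$.

If $u=u_2=0$, then $k\ge1$, $v_2$ is even, and $k+v_2/2\ge2$. Choose $k$ elements of order $3$ and $v_2/2$ involutions which generate $T$ and whose product $z$ has order $3$. The relation $z^2z=1$ gives the required action, with quotient a projective plane.

Otherwise arrange that $u_2\in\{1,2\}$, unless $v_2=0$, in which case $k\ge2$. A corner or a cone of order $3$ can move an involution to either of the other two, and a cone of order $2$ fixes it. If $k\ge1$, there are $u_2+k\ge2$ moving steps, so the walk can be closed, and it generates $T$. If $k=0$, then $v_2\ge5$ and $k_2\ge2$. Replace two cones of order $2$ by a crosscap with $y$ of order $3$, which is again a moving step.

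(2) For $O$, replacing $(v_2,v_4,u_2,u_4)$ by $(v_2+3,v_4-2,u_2+1,u_4-2)$ preserves $A$, $B$ and the conditions. So assume $u_4=0$ and $u_2\le1$. The conditions give $k_2+k_4\ge1$ and $q=u_3+k_2+k_3+k_4\ge2$. Apply Lemma \ref{facts}(2). Its exceptional case would mean $(v_2,v_3,v_4)=(2,1,0)$ or $(4,0,0)$, where $A=-3$ or $1$. One cone is an odd permutation, so the surface is non-orientable.

(3) For $I$, assume $u_2\le1$. Since $A\ge0$, there are at least two steps.

Suppose there are at least three. By Lemma \ref{facts}(3), a corner of order $5$ can be turned into any standard cone. So it is enough to find a generating walk of corners only, with order $5$ in place of each cone. If some order is $5$, choose three orders including it and including the $2$, if present. Realize them by Lemma \ref{facts}(4), and insert the other corners by Lemma \ref{facts}(3). If no order is $5$, there are at least four corners, as $A\ge0$ and $A\ne1$. Start with orders $(5,3,2)$ or $(5,3,3)$, subdivide the first corner into two of order $3$, and insert the rest.

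Suppose there are two steps, $r\to r'\to r$. The conditions leave the following cases, in which the cones are supplied by Lemma \ref{facts}(3).
\begin{itemize}
\item A cone of order $3$, with another cone or a corner of order $5$. Take $rr'$ of order $5$.
\item A cone of order $5$, with another cone or a corner of order $3$. Take $rr'$ of order $3$.
\item A cone $x$ and a corner, both of order $5$. Take $\tr(rr')=\omega$.
\end{itemize}
In the first two cases we have elements of orders $3$ and $5$, which generate $I$. In the third, $x$ lies outside the maximal subgroup $\langle r,r'\rangle$, since otherwise $rr'=x^{\pm2}$ would have trace $\omega^2$.
\end{example}

\begin{example}[Family (3)]\label{ex3}
Use a walk through transpositions with $v_2$ corners of order $2$, $u_3$ corners and $(v_3-u_3)/2$ cones of order $3$, and $h$ crosscaps given by odd permutations. The holes are the corners and $u$ points on sides. The sign character shows that the surface is orientable.

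If $v_3>0$, then $q=(u_3+v_3)/2\ge2$. Use Lemma \ref{facts}(2), with $y=(14)$ for the crosscaps. Generation can fail only if $h=v_2=0$ and $v_3=2$, and then $g<0$. If $v_3=0$, let the corners alternate between $(12)$ and $(34)$. For the first crosscap take $y=(23)$ if $v_2$ is even and $y=(1234)$ if $v_2$ is odd. For the others take $y=(14)$. This walk closes up, and it generates $O$ because $h+v_2\ge2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{pol1}]
Examples \ref{ex1}--\ref{ex3} and Lemma \ref{real} give sufficiency. For necessity, note that $G$ has no invariant plane, so $0\notin\Sigma$. Hence the stabilizers of points of $\Sigma$ are cyclic. In $\hat\Sigma/G$, all corners and all non-standard cones are therefore holes.

(1) Suppose that $G$ preserves an orientation of $\Sigma$. Let $\hat\Sigma/G$ have genus $h$, with $u$ regular holes and $v_m$ cones of order $m$, of which $u_m$ are holes. Then $g=A+|G|h$ and $b=B$.

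For $O$ and $I$ we have $g\ne1$, since a finite orientation-preserving group on the torus has abelian commutator subgroup. For $I$, $g=4$ forces $h=0$ and orders $(5,5,2)$, so $u_5\ge1$ by Lemma \ref{facts}(4). For $O$ the number of odd monodromies is even. So if $v_2+v_4$ is odd, some monodromy is a double transposition and $u_2\ge1$.

If $h=0$, the monodromies form a generating tuple. Passing to the quotient $\Z_3$ of $T$ gives $v_3\ge2$. Passing to the quotient $\mathfrak S_3$ of $O$ gives at least two odd entries, and at least four if $v_3=0$. If $h>0$, absorb it by adding $3h$ to $v_3$ for $T$, or $4h$ to $v_2$ for $O$ and $I$. Then $g=A$ and all conditions hold.

(2) Suppose that $\Sigma$ is non-orientable. The action lifts to an orientation-preserving action on the orientation cover of $\hat\Sigma$, which has genus $\gamma-1$ and $2b$ holes. Its quotient is the orientable double of $\hat\Sigma/G$, with two cones over each cone and one over each corner. Apply the argument of (1) to this action, absorbing $h$ into $v_2$ for all three groups.

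Corners are holes, so $u_m\equiv v_m\pmod2$. In $T$ no product of two involutions has order $3$, so $v_3$ is even. In $O$ only transpositions can fix arcs, by Lemma \ref{local}, so there is no corner of order $4$ and $v_4$ is even. For $T$, $A=1$ would then force $v_3=0$. The quotient would be a torus without cones or a sphere with four cones of order $2$. In either case the monodromy generates an abelian subgroup of $T$, which is impossible.

(3) Suppose that $\Sigma$ is orientable and some element reverses its orientation. Then $G=O$, and these elements are the odd ones. Define $h,u,u_m,v_m$ as in (1) for the subgroup $T$. A point of $\Sigma$ fixed by a double transposition would be a centre of rotation of a $4$-cycle, which is odd. So $u_2=v_2$.

The cones of order $3$ in $\hat\Sigma/T$ that are not holes are paired by $O/T$, so $u_3+v_3$ is even. Paired cones have the same monodromy in $\Z_3$, since an odd element both reverses orientation and inverts $\Z_3$. These monodromies sum to zero over all cones, which excludes $(u_3,v_3)=(1,1)$ and $(0,2)$. If $v_3=0$, generation of $T$ requires $h\ge1$ and $(h,v_2)\ne(1,0)$.
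\end{proof}

\begin{proof}[Proof of Theorem \ref{pol2}]
Part (1) is Proposition \ref{refl}. For $T_h$, the chamber is an octant, and $K=\Z_3$ permutes its walls. Let $Y=\hat Z/K$ have Euler genus $e$, $c$ boundary circles, $v_2$ corners and $v_3$ cones, and put $h=e+c-1$. Counting gives $\gamma=2A+24h$ and $b=B$, where $u_2$ corners and $u_3$ cones are holes.

Each cone has monodromy $\pm1\in\Z_3$. At each corner the label changes by $\pm1$, and the monodromy of a boundary circle is the sum of these signs. The signs record the crossings of a ray in the punctured plane $(\partial C\setminus0)/K$. An embedded arc can realize any sequence of signs, by moving steadily away from $0$. A simple closed curve with $j$ crossings has sum $0$ if $j$ is even, and either of the sums $\pm1$ if $j$ is odd. So the only restriction on the signs is for circles without holes. By Lemma \ref{real}, the only other requirement is that the monodromy be onto $\Z_3$.

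{\it Necessity.} Absorb $h$, or $h-1$ in the non-orientable case, by adding a multiple of $4$ to $v_2$. It remains to rule out the stated exceptions. Orientable genus $1$ or $4$ makes $Y$ a disc without cones, or an annulus without cones and with at most one corner. Then the monodromy is trivial. The same happens in the excluded non-orientable case, where $Y$ is a M\"obius band without cones or corners. For $\Sigma_{3,8}$ and $\Sigma_{9,8}$, the surface $Y$ has one cone and no hole on its boundary. It is a disc with $2$ or $4$ corners, or an annulus with none. Its boundary circles then have monodromy $0$, which is incompatible with a single cone.

{\it Sufficiency.} Put $u$ holes on sides. In the non-orientable case let $Y$ be a M\"obius band. Its core absorbs any total monodromy. The monodromy can be made onto, since there is a cone, or else the boundary has both a corner and a hole.

In the orientable case, let $Y$ be a disc if $v_3\ge2$; the cone monodromies can then have any sum. If $v_3=1$, then $v_2\ge1$, and a disc works unless $v_2$ is even and $u=u_2=0$. In that case $B=8$, so $v_2\ge6$. Use an annulus with $1$ and $v_2-5$ corners on its two circles, and all three monodromies equal to $1$. If $v_3=0$, then $v_2\ge6$, and we may take $u_2\le1$. Use the same annulus, with all holes on the second circle and monodromies $1,-1$.
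\end{proof}

\section{Maximum orders}\label{S5}

\begin{example}\label{small}
(1) For $g\ge3$, both $\Sigma^-_{g,1}$ and $\Sigma^-_{g,2}$ are $D_g$-realizable: take $e=1$ and $M=(1,1)$ in Theorem \ref{ax1}.

(2) Let $g\ge1$ and $b\le2$. Then $\Sigma_{g,b}$ is $D_{2g+b}$-realizable, with $e=0$, $J=(1,1)$ and $L=(-2)$. These examples appear in \cite{WWZZ2}. It is also $D_{nd}$-realizable for $n=g+1$, with $h=0$, $v=2$ and $t=b$.

(3) Every bordered surface other than $\Sigma^-_{g,1}$ with $g$ odd is $D_2$-realizable. For $\Sigma_{g,b}$, take $n=2$, $h=0$, $v=g+1$ in Theorem \ref{ax2}. Use $D_{2h}$ if $b$ is even or $g=0$, and $D_{2d}$ with $t\in\{1,3\}$ otherwise.

For $\Sigma^-_{g,b}$, let $x,y,z$ be the half-turns of $D_2$. Take the corners $x\to y\to z\to x$ if $g$ is odd, and $x\to y\to x$ if $g$ is even. Add $\lfloor g/2\rfloor$ cones given by $x$. The surface is non-orientable, and has genus $g$ by \eqref{RH}. A hole at a corner contributes $1$ to $b$, and a hole on a side contributes $2$. One corner may be the point $o$ instead of a hole, so all the required $b$ occur.
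\end{example}

\begin{proof}[Proof of Theorem \ref{max}]
By Example \ref{small}, $E^o(\Sigma)\ge4$ whenever $\a>1$. Theorems \ref{ax1}--\ref{pol2} cover all larger groups, so the first two assertions follow.

Example \ref{small} also gives the lower bounds in the table. For the upper bounds let $b\le2$. Every polyhedral group contains $T$, which requires $b\ge3$. So $G$ is axial.

For $\Sigma_{g,b}$, Remark \ref{finite} gives $n\le2g+b$. This settles the groups of order $n$ or $2n$. For $D_{nh}$ and $D_{nd}$, Theorem \ref{ax2} gives $n\le g+1$ if $v\ge1$, and $n\le b\le g+1$ if $v=0$.

For $\Sigma^-_{g,b}$, Theorem \ref{ax2} gives $g\ge2n$ for $D_{nh}$ and $D_{nd}$. It remains to show that $C_n$-realizability with $n\ge3$ implies $g\ge n$. All entries of $M$ are prime to $n$, except possibly one with $\gcd(\ell,n)=2$. If $M$ has $j$ entries, then $g\ge1+n(e-2)+j(n-1)$. This is at least $n$ if $e\ge2$ or $j\ge3$. If $e=1$ and $j\le2$, condition (C) forces all entries to be prime to $n$. Then $j=2$ gives $g=n$, and $j=1$ gives the M\"obius band, which has $\a=1$.
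\end{proof}

We shall use van der Corput's estimate \cite[Theorem 2.2]{GK}. If $f$ is a real $C^2$ function with $0<\lambda\le|f''|\le\kappa\lambda$ on an interval of length $H\ge1$, then the sum of $\exp(2\pi if(j))$ over the integers $j$ of the interval is $O(\kappa H\lambda^{1/2}+\lambda^{-1/2})$.

\begin{proposition}\label{arith}
Fix $0<\varepsilon<1/4$. Every sufficiently large integer $\gamma$ can be written as
$$\gamma=ne+(n-1)(r-2),$$
where $n\ge(1-2\varepsilon)\sqrt\gamma$ has prescribed parity, $e\ge4$, $r\ge n+2$, and $e\equiv r\equiv\gamma\pmod2$.
\end{proposition}

\begin{proof}
Let $q$ run over the integers of one parity in $[(1-2\varepsilon)\sqrt\gamma,(1-\varepsilon)\sqrt\gamma]$. There are about $\varepsilon\sqrt\gamma/2$ of them. For a fixed integer $a\ne0$, the estimate above with $\lambda\asymp\gamma^{-1/2}$ gives $\sum_q\exp(\pi ia\gamma/q)=O(\gamma^{1/4})$. By Weyl's criterion, the numbers $\gamma/(2q)$ become equidistributed modulo $1$ as $\gamma\to\infty$. So one of them has fractional part in $[\varepsilon/4,\varepsilon/2]$. For this $q$ we have $\gamma=qm+e$, with $m$ even and $\varepsilon q/2\le e\le\varepsilon q$.

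Put $n=q+1$ and $r=m-e+2$. The identity and the congruences hold. Also $m>\gamma/q-1\ge(1+2\varepsilon)q-1$, so $r\ge(1+\varepsilon)q$. For large $\gamma$ this gives $r\ge n+2$ and $e\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asy}]
In terms of $\gamma$, we must show that $\min_bE^o\sim2\sqrt\gamma$, and that $\min_bE$ is asymptotic to $4\sqrt\gamma$ for even $\gamma$ and to $2\sqrt\gamma$ for odd $\gamma$.

{\it Upper bounds.} Let $\gamma\ge3$, and choose $b$ so that $\chi(\Sigma)=2-\gamma-b\equiv-1$ modulo $(84\gamma)!$. Let $\Sigma$ be $G$-realizable with $|G|>8$. By Theorem \ref{pol1}, $T$-realizable surfaces have even Euler characteristic. So $G$ is axial, with $n\ge3$.

The Hurwitz bound, applied to $\hat\Sigma$ or to its orientation cover, gives $n\le84(\gamma-2)$. The group $C_n$ acts freely on $\Sigma$ away from the $k$ points on the vertical axis. Hence $k\equiv\chi(\Sigma)\equiv-1\pmod n$, and $k\ge n-1$. Theorem \ref{ax1} now gives
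$$\gamma\ge(n-1)(k-2)\ge(n-1)(n-3),\qquad\text{so}\qquad n\le2+\sqrt{\gamma+1}.$$
We have $|G|\le4n$. The bound improves to $2n$ if $G\subset SO(3)$, and also if $\gamma$ is odd, by Theorem \ref{ax2}.

{\it Lower bounds.} For $b\le2$ these follow from Theorem \ref{max}. Let $b\ge3$. Take $n,e,r$ from Proposition \ref{arith}, with $n$ odd if $\gamma$ is odd, and $n\equiv b\pmod2$ if $\gamma$ is even. Write $b=nu+t$ with $3\le t\le n+2\le r$.

If $\gamma$ is odd, let $L$ consist of $t$ ones and $u$ zeros, and $J$ of $r-t$ ones. Then (C) holds and $\gamma_n(e,M)=\gamma$, so $\Sigma$ is $D_n$-realizable.

If $\gamma$ is even, apply Theorem \ref{ax2} with $h=e/2$ and $v=r/2$. If $t$ is even, $\Sigma$ is $D_{nh}$-realizable. If $t$ is odd, then $n$ and $b$ are odd, so $u$ is even and $\Sigma$ is $D_{nd}$-realizable. This holds whether or not $\Sigma$ is orientable. Both groups have order $4n$ and contain $D_n$. Letting $\varepsilon\to0$ completes the proof.
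\end{proof}

\section{A remark on surfaces of genus two}\label{S6}

The dependence on $b$ is already irregular in small genus.

\begin{proposition}
The value of $E(\Sigma_{2,b})$ is given by the first column that applies.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $b$ & $10\bmod12$ & $7,8\bmod10$ & $5,6\bmod8$ & others\\
\hline $E(\Sigma_{2,b})$ & $24$ & $20$ & $16$ & $12$\\\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Theorem \ref{pol1} excludes $T$, hence all polyhedral groups. In Theorem \ref{ax2} we have $n\le3$, and $n=3$, $h=0$, $v=2$ gives order $12$ for every $b$. A larger group has order at most $2n$ and contains $C_n$ with $n\ge7$. So we solve $\gamma_n(e,M)=4$ for $n\ge7$.

Each non-zero entry contributes $n/2$ or at least $2n/3$ to $\gamma_n$. This leaves case (A) with $e=0$ and three non-zero entries, and case (B) with $e=1$ and two. In both, the numbers $\gcd(\ell,n)$ for these entries sum to $n-2$. In case (A) they are pairwise coprime, so they are $(1,1,4)$ with $n=8$, or $(1,2,5)$ with $n=10$. In case (B) they have greatest common divisor $2$, so they are $(2,4)$ with $n=8$, or $(4,6)$ with $n=12$.

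The lists $(1,3,4)$, $(1,4,5)$, $(2,4)$ and $(4,6)$ realize these cases. For $n=8$ in case (A), the two units sum to $4$, so they are not both $\pm1$. Thus $J$ always has at most one entry, and $D_n$ is realized as well. Adding zeros to $L$ gives the stated residue classes.
\end{proof}

\end{document}
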